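\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bp}{\mathbf{p}}

\title{Cancellation and periodicity for skew dual stable Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when two skew shapes have the same dual stable Grothendieck polynomial, or equivalently when two Richardson varieties in a Grassmannian have the same class in $K$-theory. For shapes with a common outer boundary, under a non-crossing hypothesis, we prove that a coincidence exists if and only if that boundary is periodic with more than three periods. We also prove that the polynomial of any connected shape $\lambda/\mu$ determines the union of $\mu$ with the complement of $\lambda$. The latter statement is false for skew Schur functions.
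\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g_{\lambda/\mu}$ be the dual stable Grothendieck polynomial of a skew shape, as introduced by Lam and Pylyavskyy \cite{LP}. Our main result decides, for a natural class of partitions $\lambda$, whether $\mu$ can be recovered from $g_{\lambda/\mu}$. In the statement, all partitions lie in a fixed rectangle, $\lambda^\vee$ is the complement of $\lambda$ rotated by $180^\circ$, and a shape is \emph{spanning} if it meets every row and column of the rectangle. The remaining definitions are in the next section.

\begin{theorem}\label{t:main}
Suppose that $\lambda^\vee\subseteq\lambda$ and that $\lambda/\lambda^\vee$ is spanning. Let $C_1,\dots,C_k$ be its connected components, from northeast to southwest. The following are equivalent.
\begin{enumerate}
\item There are partitions $\mu\ne\kappa$ such that $\lambda/\mu$, $\lambda/\kappa$ and $\mu^\vee/\mu$ are connected spanning shapes and
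$$g_{\lambda/\mu}=g_{\lambda/\kappa}.$$
\item There is an integer $d\ge1$ with $3d<k$ such that $C_{i+d}$ is a translate of $C_i$ for all $i\le k-d$.
\end{enumerate}
When $k\le3$, there is no such equality even if the condition on $\mu^\vee/\mu$ is dropped.
\end{theorem}

The condition on $\mu^\vee/\mu$ is automatic when $\mu\subseteq\lambda^\vee$, and under (2) we construct $\mu$ and $\kappa$ inside $\lambda^\vee$. Nothing is assumed about the thickness of the shapes. Our second result applies to every connected shape.

\begin{theorem}\label{t:join}
Let $\lambda/\mu$ and $\tilde\lambda/\tilde\mu$ be connected shapes with $g_{\lambda/\mu}=g_{\tilde\lambda/\tilde\mu}$. Then they span rectangles of the same size, and with complements taken in that rectangle,
$$\mu\cup\lambda^\vee=\tilde\mu\cup\tilde\lambda^\vee.$$
A corner of this partition belongs to both $\mu$ and $\lambda^\vee$ if and only if it belongs to both $\tilde\mu$ and $\tilde\lambda^\vee$.
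\end{theorem}

Our starting point is the paper of Chan and Pflueger \cite{CP}, who expand the skew stable Grothendieck polynomial $G_\sigma$ in skew Schur functions and conversely. They observe that such expansions are not canonical, because polynomials of skew shape satisfy relations. Even the simplest relations, the equalities, are not understood. For skew Schur functions, Billera--Thomas--van Willigenburg classified the equalities between ribbons \cite{BTvW}, and Reiner--Shaw--van Willigenburg found further families \cite{RSvW}. McNamara and van Willigenburg conjectured that every equality comes from rotations inside shapes assembled from repeated copies of one piece \cite{MvW}. The difficulty is to deduce such repetition from an equality of polynomials.

The $K$-theoretic problem was posed by Alwaise et al.\ \cite{ACC}. They showed that $g$ determines a ribbon up to rotation, and gave necessary conditions for general shapes in terms of bottleneck edges. Abney-McPeek--An--Ng proved that $g_{\delta/\mu}=g_{\delta/\mu'}$ when $\delta$ is a staircase \cite{AAN}. Theorem~\ref{t:main} shows that, in its range, repetition of the boundary is exactly what is needed for an identity of this kind. Our proofs compare kernel vectors of Jacobi--Trudi matrices through the derivatives of their determinant. We borrow that idea from work on principal minors, such as \cite{AV}. The construction in Section~\ref{s:converse} is a $K$-theoretic relative of the ribbon staircases of \cite{RSvW} and the compositions of \cite{MvW}.

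These results fall short of a classification of all equalities. They concern the Hall duals of the polynomials in \cite{CP}, and they give no new necessary condition for equalities of $G_\sigma$ or of skew Schur functions. In particular we do not settle the conjecture of \cite{MvW}.

\medskip

{\bf Motivation from geometry.} Let $[\OO_\alpha]$ be the Schubert classes in the $K$-theory of the Grassmannian associated to the rectangle. The coefficient of $g_\alpha$ in $g_{\lambda/\mu}$ is the coefficient of $[\OO_\lambda]$ in $[\OO_\mu][\OO_\alpha]$; see \cite{LP,LMS}. The basis dual to $[\OO_\lambda]$ is $[\OO_{\lambda^\vee}](1-[\OO_{(1)}])$, and $1-[\OO_{(1)}]$ is a unit \cite{Buch}. So knowing $g_{\lambda/\mu}$ is the same as knowing the Richardson class $[\OO_\mu][\OO_\nu]$, where $\nu=\lambda^\vee$. Theorem~\ref{t:join} says that this product remembers $\mu\cup\nu$. Theorem~\ref{t:main} says when the factor $[\OO_\nu]$ can be cancelled.

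\section{Preliminaries}

Fix a rectangle with $\ell$ rows and $c$ columns, and put $N=c+\ell-1$. We use English notation, write $\alpha'$ for the conjugate of $\alpha$, and identify skew shapes that differ by a translation. Thus $(\alpha^\vee)'_j=\ell-\alpha'_{c+1-j}$. A \emph{corner} of a partition is a box whose removal leaves a partition. Connectedness refers to boxes sharing an edge.

\begin{definition}
A pair $(\mu,\nu)$ of partitions is \emph{linked} if $\nu^\vee/\mu$ is a connected spanning skew shape. For a partition $\alpha$ put $h_\alpha(j)=\alpha'_{c-j}$ for $0\le j\le c-1$.
\end{definition}

The function $h_\alpha$ is weakly increasing. The pair $(\mu,\nu)$ is linked if and only if both partitions fit in the $(\ell-1)\times(c-1)$ rectangle and
\begin{equation}\label{e:linked}
h_\mu(j)+h_\nu(c-j)\le \ell-1\qquad(1\le j\le c-1).
\end{equation}
Indeed, \eqref{e:linked} says that consecutive columns of $\nu^\vee/\mu$ share a row. Exchanging $\mu$ and $\nu$ rotates the shape by $180^\circ$.

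\begin{definition}
A \emph{reverse plane partition} of shape $\sigma$ is a filling by positive integers that weakly increases along rows and down columns. We set
$$g_\sigma=\sum_T\prod_{i\ge1}x_i^{\#\{\text{columns of $T$ containing }i\}},$$
where $T$ runs over these fillings.
\end{definition}

We use two known results. Below, $e_i$ is the elementary symmetric function, with $e_i=0$ for $i<0$, and $1^n$ is a list of $n$ ones, empty if $n\le0$.

\begin{theorem}[\cite{AY,Kim}]\label{t:JT}
For $\mu\subseteq\lambda$ in the rectangle,
$$g_{\lambda/\mu}=\det\Big(e_{\lambda'_i-\mu'_j-i+j}\big(\mathbf{x},1^{\lambda'_i-\mu'_j-1}\big)\Big)_{1\le i,j\le c}.$$
\end{theorem}

\begin{theorem}[\cite{FW}]\label{t:FW}
A sequence of length at least $q+q'-\gcd(q,q')$ that has periods $q$ and $q'$ has period $\gcd(q,q')$.
\end{theorem}

\section{A projection attached to a skew shape}\label{s:proj}

We first rewrite Theorem~\ref{t:JT} as the determinant of a bilinear form. Let $R=\QQ[z]/(z^{N+1})$, and define
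$$\varphi(f)=[z^N]\,(1+z)^{\ell-1}f,\qquad \langle f,f'\rangle=\varphi(ff'),\qquad m_{a,b}=z^{a+b}(1+z)^{-b}.$$
The form is nondegenerate on $R$. For $a,b\ge0$, the rational function $m_{a,b}$ has a pole of order $a$ at $\infty$ and of order $b$ at $-1$, and
\begin{equation}\label{e:values}
\varphi(m_{a,b})=\begin{cases}0&\text{if }a<c\text{ and }b<\ell,\\ 1&\text{if }a=c\text{ and }b<\ell,\end{cases}
\qquad m_{a,b}=0\text{ in $R$ if }a+b\ge c+\ell .
\end{equation}

Let $V$ be the space of rational functions that vanish at $0$, have poles of order less than $c$ at $\infty$ and less than $\ell$ at $-1$, and have no other poles. It has dimension $N-1$. A nonzero element of $\QQ\oplus V$ vanishes to order at most $N-1$ at $0$, so $\QQ\oplus V$ embeds in $R$. By \eqref{e:values} its image is $\ker\varphi$. It follows that the form is nondegenerate on $V$. The symbols $\perp$ and $\dagger$ will denote orthogonal complements in $V$ and adjoints. We identify $f\otimes f'\in V\otimes V$ with the operator $v\mapsto\langle f',v\rangle f$.

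For a partition $\alpha$ in the $(\ell-1)\times(c-1)$ rectangle, put
$$a^\alpha_j=m_{j,h_\alpha(j)},\qquad A_\alpha=\operatorname{span}(a^\alpha_1,\dots,a^\alpha_{c-1})\subseteq V.$$
Note that $a^\alpha_0=1$. If $(\mu,\nu)$ is linked, then \eqref{e:linked} and \eqref{e:values} give
\begin{equation}\label{e:gram}
\langle a^\mu_i,a^\nu_j\rangle=0\ \text{ for }i+j<c,\qquad \langle a^\mu_i,a^\nu_j\rangle=1\ \text{ for }i+j=c.
\end{equation}
Hence $V=A_\mu\oplus A_\nu^\perp$.

\begin{definition}
For a linked pair $(\mu,\nu)$, let $\Pi_{\mu,\nu}$ be the projection of $V$ onto $A_\mu$ along $A_\nu^\perp$.
\end{definition}

We have $\Pi_{\mu,\nu}^\dagger=\Pi_{\nu,\mu}$. Inverting the triangular matrix \eqref{e:gram} gives
\begin{equation}\label{e:tensor}
\Pi_{\mu,\nu}=\sum_{i,j\ge1,\ i+j\le c}\epsilon_{ij}\;a^\mu_i\otimes a^\nu_j,\qquad\text{with }\epsilon_{ij}=1\text{ when }i+j=c.
\end{equation}

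Now put $E=1+e_1z+\dots+e_Nz^N$, and extend $\varphi$ linearly over the coefficients. For $b<\ell$ we have $\varphi(Em_{a,b})=e_{N-a-b}(\mathbf{x},1^{\ell-1-b})$. So $\varphi(Ea^\mu_ia^\nu_j)$ is the $(j+1,c-i)$ entry of the matrix in Theorem~\ref{t:JT} for $\lambda=\nu^\vee$. (If $h_\mu(i)+h_\nu(j)\ge\ell$, then $i+j>c$ and both are zero.) Therefore
\begin{equation}\label{e:det}
g_{\nu^\vee/\mu}=\pm\det\big(\varphi(E\,a^\mu_ia^\nu_j)\big)_{0\le i,j\le c-1},
\end{equation}
with a sign depending only on $c$.

The $e_i$ are algebraically independent, so we may specialize them. Let $\OO$ be a formal power series ring over $\QQ$ with maximal ideal $\mm$. For a subspace $W\subseteq R$, write $\mm W$ for $\mm\otimes W$. We also write $W$ for $\OO\otimes W$ when no confusion can result.

\begin{proposition}\label{p:invariant}
Let $(\mu,\nu)$ be linked, and let $g=g_{\nu^\vee/\mu}$. Then $g$ determines $c$ and $\ell$. For every $E\in1+\mm(zR)$ there are unique elements $\psi\in1+\mm A_\mu$ and $\psi^*\in1+\mm A_\nu$ such that $E\psi$ is orthogonal to $A_\nu$ and $E\psi^*$ is orthogonal to $A_\mu$. The product $\psi\psi^*$ depends only on $g$ and $E$. In particular, $g$ determines the operator $\Pi_{\mu,\nu}+\Pi_{\nu,\mu}$.
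\end{proposition}

We call $\psi$ and $\psi^*$ the \emph{kernel vectors} of $(\mu,\nu)$ at $E$.

\begin{proof}
It suffices to treat $\OO=\QQ[[e_1,\dots,e_N]]$. Let $\Delta$ be the minor of \eqref{e:det} on the indices $i,j\ge1$. By \eqref{e:gram} it is a unit of $\OO$, which gives the existence and uniqueness of $\psi$ and $\psi^*$.

The variable $e_N$ occurs only in the $(0,0)$ entry, with coefficient $1$. So $\partial g/\partial e_N=\pm\Delta$, and $N$ is the largest index of an $e_i$ occurring in $g$. The least degree of a monomial of $g$ in the variables $\mathbf{x}$ is $c$. Thus $g$ determines $c$ and $\ell$.

Replacing the two basis vectors $1$ by $\psi$ and $\psi^*$ makes the matrix block diagonal. Hence
$$\Phi:=\varphi(E\psi\psi^*)=g\big/(\partial g/\partial e_N).$$
The derivatives of $\psi$ and $\psi^*$ lie in $A_\mu$ and $A_\nu$. They are therefore orthogonal to $E\psi^*$ and $E\psi$ respectively, so $\partial\Phi/\partial e_i=\varphi(z^i\psi\psi^*)$. Thus $g$ determines the pairings of $\psi\psi^*$ with $E,z,\dots,z^N$. These form a basis of $\OO\otimes R$, so $g$ determines $\psi\psi^*$.

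Finally, if $E=1+sf+O(s^2)$ with $f\in V$, then
\begin{equation}\label{e:first}
\psi=1-s\,\Pi_{\mu,\nu}f+O(s^2),\qquad \psi^*=1-s\,\Pi_{\nu,\mu}f+O(s^2).
\end{equation}
This gives the last assertion.
\end{proof}

The next lemma recovers partitions from the projections.

\begin{lemma}\label{l:corner}
Let $(\mu_t,\nu_t)$ be finitely many linked pairs, and suppose that $\sum_t n_t\Pi_{\mu_t,\nu_t}=0$ with $n_t\in\QQ$. For every corner $\square$ of $\bigcup_t\nu_t$, the sum of the $n_t$ with $\square\in\nu_t$ is zero. The same holds with $\mu_t$ in place of $\nu_t$.
\end{lemma}

\begin{proof}
Regard the tensor \eqref{e:tensor} as a rational function of two variables $z,z'$. Expand it in $1/z$ and $\theta=1+z'$. For $a,b\ge1$, consider the coefficient of $z^a\theta^{-b}$. The term $(i,j)$ contributes only if $i\ge a$ and $b\le h_\nu(j)$. Since $j\le c-i\le c-a$, this forces $b\le h_\nu(c-a)=\nu'_a$. So the coefficient vanishes unless the box $\square$ in row $b$ and column $a$ belongs to $\nu$.

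If $\square$ is a corner of $\nu$, then $b\le h_\nu(j)$ also forces $j\ge c-a$. Only the term $(a,c-a)$ contributes, and the coefficient is $(-1)^{c-a+b}$, independently of $\mu$ and $\nu$. A corner of $\bigcup_t\nu_t$ is a corner of each $\nu_t$ containing it, which proves the first assertion. The second follows by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:join}]
The rectangles have the same size by Proposition~\ref{p:invariant}. With $\nu=\lambda^\vee$ and $\tilde\nu=\tilde\lambda^\vee$, the same proposition gives
$$\Pi_{\mu,\nu}+\Pi_{\nu,\mu}-\Pi_{\tilde\mu,\tilde\nu}-\Pi_{\tilde\nu,\tilde\mu}=0.$$
By Lemma~\ref{l:corner}, each corner of $\mu\cup\nu\cup\tilde\mu\cup\tilde\nu$ lies in as many of $\mu,\nu$ as of $\tilde\mu,\tilde\nu$. This common number is positive, and both assertions follow.
\end{proof}

\begin{example}
The ribbons with row lengths $(1,2,1,3,2)$ and $(1,3,2,1,2)$ have the same skew Schur function \cite{BTvW}. They are $(5,5,4,4,2)/(4,3,3,1)$ and $(5,5,3,2,2)/(4,2,1,1)$. The partitions $\mu\cup\lambda^\vee$ are $(4,3,3,1)$ and $(4,3,2,1)$. So Theorem~\ref{t:join} fails for skew Schur functions.
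\end{example}

\section{Periodicity of a common boundary}\label{s:period}

In this section we prove that (1) implies (2) in Theorem~\ref{t:main}. Put $\nu=\lambda^\vee$, and assume that $\lambda/\nu$ is spanning, with components $C_1,\dots,C_k$. Let $C_i$ have $c_i$ columns and $\ell_i$ rows, and put
$$\bp_i=(c_1+\dots+c_i,\ \ell_1+\dots+\ell_i),\qquad w_i=m_{\bp_i}\qquad(0\le i\le k).$$
We compare such pairs coordinatewise, and write $\bar c_i$ for the first coordinate of $\bp_i$. The shape $\lambda/\nu$ is invariant under rotation. Hence $C_{k+1-i}$ is the rotation of $C_i$, and $\bp_i+\bp_{k-i}=(c,\ell)$.

Apply the constructions of Section~\ref{s:proj} to $C_i$ in its own $\ell_i\times c_i$ rectangle. This gives a functional $\varphi_i$, a space of rational functions $V_i$, and the projection $\Pi_i$ of $V_i$ attached to $C_i$. Write $A_i$ for the image of $\Pi_i$ and $B_i$ for its kernel. Thus $B_i$ is the orthogonal complement of $A_{k+1-i}$ in $V_i=V_{k+1-i}$. Finally, put
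$$A=\QQ\oplus A_\nu,\qquad B=\QQ\oplus A_\nu^\perp,\qquad \cN=A\cap B .$$
The spaces $A$ and $B$ are orthogonal complements in $R$, and so are $\cN$ and $A+B$. Therefore $\cM=(A+B)/\cN$ carries a nondegenerate form. The projection $\Pi$ of $\cM$ onto $A/\cN$ along $B/\cN$ is self-adjoint.

\begin{lemma}\label{l:structure}
We have
$$A=\bigoplus_{i=1}^k w_{i-1}(\QQ\oplus A_i),\qquad B=\bigoplus_{i=1}^k w_{i-1}(\QQ\oplus B_i).$$
Consequently $w_0=1,w_1,\dots,w_{k-1}$ is a basis of $\cN$, and $\cM\cong\bigoplus_iV_i$ with $\Pi=\bigoplus_i\Pi_i$.
\end{lemma}

\begin{proof}
The orders of vanishing at $0$ of the nonzero elements of $w_{i-1}(\QQ\oplus V_i)$ lie in disjoint subintervals of $[0,N]$ as $i$ varies. So the sum of these spaces is direct in $R$. The formula for $A$ is obtained by grouping the $a^\nu_j$ according to the component that meets column $c-j$.

For $f\in\QQ\oplus V_i$ and $f'\in\QQ\oplus V_j$, the product $w_{i-1}w_{j-1}ff'$ is a combination of functions $m_{\bp}$ with
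$$\bp_{i-1}+\bp_{j-1}\le\bp\le\bp_i+\bp_j-(2,2).$$
By \eqref{e:values}, $\varphi$ vanishes on it when $i+j\le k$ and when $i+j\ge k+2$. When $i+j=k+1$, we have $\bp_{i-1}+\bp_{j-1}=(c-c_i,\ell-\ell_i)$, so the value is $\varphi_i(ff')$. Hence the sum claimed to equal $B$ is orthogonal to $A$. Its dimension is $\sum_i\ell_i=\ell=\dim B$, so it equals $B$.
\end{proof}

Write $\cN_0=\operatorname{span}(w_1,\dots,w_{k-1})=A_\nu\cap A_\nu^\perp$. Now suppose that $(\mu,\nu)$ and $(\kappa,\nu)$ are linked, that $\mu\ne\kappa$, and that $g_{\lambda/\mu}=g_{\lambda/\kappa}$. Put
$$D=\Pi_{\mu,\nu}-\Pi_{\kappa,\nu}.$$

\begin{lemma}\label{l:D}
We have $D=\sum_{1\le t,t'<k}\gamma_{tt'}\,w_t\otimes w_{t'}$ for a skew-symmetric matrix $\gamma$. There are indices $q\ne q'$ with $\gamma_{qq'}\ne0$ and $q+q'<k$. In particular $k\ge4$.
\end{lemma}

\begin{proof}
The operator $D$ is nonzero by Lemma~\ref{l:corner}, and $D^\dagger=-D$ by Proposition~\ref{p:invariant}. The two projections have the same kernel $A_\nu^\perp$. So $D$ kills $A_\nu^\perp$ and has image in $A_\nu^\perp$. By skewness its image also lies in $A_\nu$, hence in $\cN_0$. This proves the first assertion.

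Expand \eqref{e:tensor} at $z=z'=\infty$. All terms have total degree at most $c$, and the part of degree $c$ is $\sum_{i=1}^{c-1}z^iz'^{\,c-i}$ for every linked pair. So all terms of $D$ have total degree less than $c$. Choose $(q,q')$ with $\gamma_{qq'}\neq0$ and $\bar c_q+\bar c_{q'}$ maximal. The coefficient of $z^{\bar c_q}z'^{\,\bar c_{q'}}$ in $D$ is $\gamma_{qq'}$. Hence $\bar c_q+\bar c_{q'}<c=\bar c_q+\bar c_{k-q}$, that is, $q'<k-q$. Skewness gives $q\ne q'$.
\end{proof}

This proves the last sentence of Theorem~\ref{t:main}. To go further we need the following consequence of Proposition~\ref{p:invariant}, whose proof is deferred to the end of the section.

\begin{lemma}\label{l:key}
Suppose in addition that $(\mu,\mu)$ is linked. For every $y$ in the image of $D$ and every $v\in A_\nu+A_\nu^\perp$, there are $X\in A_\nu$, $Y\in A_\nu^\perp$ and $\delta\in R$ such that
$$Y-X=v,\qquad \delta+yX\in A,\qquad \delta+yY\in B,\qquad \delta v\in A+B.$$
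\end{lemma}

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)} in Theorem~\ref{t:main}]
We first show that the sizes of the components are periodic, and then that the components themselves are.

Call $t\in\{1,\dots,k-1\}$ a \emph{size period} if $(c_{i+t},\ell_{i+t})=(c_i,\ell_i)$ for all $i\le k-t$. Equivalently, $\bp_t+\bp_i=\bp_{t+i}$ for $0\le i\le k-t$. In that case $w_tw_i=w_{t+i}$ for $t+i<k$, and $w_tw_i=0$ in $R$ otherwise. So multiplication by $w_t$ preserves $\cN$ and $A+B$. On $\cM=\bigoplus_iV_i$ it maps $V_i$ identically onto $V_{i+t}$ if $i+t\le k$, and to zero otherwise.

Let $y$ be in the image of $D$. Lemma~\ref{l:key} gives
$$yv=(\delta+yY)-(\delta+yX)\in A+B$$
for all $v\in A_\nu+A_\nu^\perp$. Also $y\cdot 1\in A+B$. So $y$ preserves $A+B$, and hence preserves the orthogonal complement $\cN$.

We claim that if $y=\sum_{t\ge1}y_tw_t$ preserves $\cN$, then every $t$ with $y_t\ne0$ is a size period. Take the largest such $t$, and let $0\le i<k-t$. Then $\bp_t+\bp_i\le(c-1,\ell-1)$, so the rational function $yw_i$ lies in $V$. Its pole orders at $\infty$ and $-1$ are the coordinates of $\bp_t+\bp_i$. Since $yw_i\in\cN$, this pair is one of $\bp_t,\dots,\bp_{k-1}$. The $k-t$ pairs obtained in this way increase strictly with $i$, so $\bp_t+\bp_i=\bp_{t+i}$. The same equation holds for $i=k-t$ by symmetry. Thus $t$ is a size period. Now $y-y_tw_t$ also preserves $\cN$, and the claim follows by induction.

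Take $q,q'$ as in Lemma~\ref{l:D}. Each of $w_q$ and $w_{q'}$ occurs in some element of the image of $D$, so $q$ and $q'$ are size periods. By Theorem~\ref{t:FW}, so is $d=\gcd(q,q')$. Since $q\neq q'$, we have
$$3d\le q+q'<k.$$

Again let $y$ be in the image of $D$, and take $v,X,Y,\delta$ as in Lemma~\ref{l:key}. Then $\delta\in A+B$, and in $\cM$ we have
$$\delta=-\Pi(yY)-(1-\Pi)(yX)=-[\Pi,y]\,v .$$
Pairing $\delta v\in A+B$ with $w_d\in\cN$ gives $\langle w_d[\Pi,y]v,v\rangle=0$ for all $v\in\cM$. So $w_d[\Pi,y]$ is skew-adjoint. But $w_d$ is self-adjoint and $[\Pi,y]$ is skew-adjoint, so
\begin{equation}\label{e:double}
\big[w_d,[\Pi,y]\big]=0\quad\text{on }\cM.
\end{equation}

Put $\Delta_i=\Pi_{i+d}-\Pi_i$ for $1\le i\le k-d$. This is an operator on $V_i=V_{i+d}$. If $y_t\ne0$, then the component of \eqref{e:double} from $V_i$ to $V_{i+t+d}$ says that $\Delta_{i+t}=\Delta_i$. Therefore the sequence $\Delta_1,\dots,\Delta_{k-d}$ has periods $q$ and $q'$. Its length exceeds $q+q'-d$, so it has period $d$ by Theorem~\ref{t:FW}. That is,
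$$\Pi_i-2\Pi_{i+d}+\Pi_{i+2d}=0\qquad(1\le i\le k-2d).$$

No nonempty proper subset of the coefficients $1,-2,1$ has sum zero. By Lemma~\ref{l:corner}, every corner of the union of the three inner partitions of $C_i,C_{i+d},C_{i+2d}$ lies in all three. So these partitions are equal. The same holds for the complements of the three outer partitions. Thus $C_i$, $C_{i+d}$ and $C_{i+2d}$ are translates of one another. Since $k>3d$, every pair $(i,i+d)$ with $i\le k-d$ lies in such a triple.
\end{proof}

We now supply the deferred proof. Its main point is that the ratio of the kernel vectors for $\mu$ and $\kappa$ can be computed in a way that is symmetric in $\mu$ and $\kappa$.

\begin{proof}[Proof of Lemma~\ref{l:key}]
First, $(\kappa,\kappa)$ is linked. By Theorem~\ref{t:join}, for each $j$ either $h_\kappa(j)\le h_\nu(j)$ or $h_\kappa(j)=h_\mu(j)$. So \eqref{e:linked} for $(\kappa,\kappa)$ follows from the same inequality for $(\kappa,\nu)$ and $(\mu,\mu)$.

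Work over $\OO=\QQ[[s]]$, and let $\alpha$ be $\mu$ or $\kappa$. We have $V=A_\alpha\oplus A_\alpha^\perp$. The product of an element of $1+\mm A_\alpha$ and an element of $1+\mm A_\alpha^\perp$ is killed by $\varphi$, so it lies in $1+\mm V$. By successive approximation, every $F\in1+\mm V$ has a unique factorization of this form. Write $\psi_\alpha(F)$ for its first factor.

Given $X\in A_\nu$ and $Y\in A_\nu^\perp$, put
$$F=(1+sX)(1+sY)\in1+\mm V,\qquad u=\psi_\kappa(F)/\psi_\mu(F).$$
We claim that
\begin{equation}\label{e:both}
u\,(1+sX)\in A,\qquad u\,(1+sY)\in B.
\end{equation}

Put $\psi=\psi_\mu(F)$ and $E=(1+sY)/\psi$. Then $E\psi\in B$, and $E(1+sX)=F/\psi\in1+\mm A_\mu^\perp$. So $\psi$ and $1+sX$ are the kernel vectors of $(\mu,\nu)$ at $E$. Let $\tilde\psi,\tilde\psi^*$ be those of $(\kappa,\nu)$. Proposition~\ref{p:invariant} gives $E\tilde\psi\tilde\psi^*=F$, and $\varphi(F)=0$.

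Thus $E\tilde\psi$ is orthogonal to $\tilde\psi^*$ as well as to $A_\nu$, so $E\tilde\psi\in B$. In the same way $E\tilde\psi^*\in1+\mm A_\kappa^\perp$. Uniqueness of the factorization $F=\tilde\psi\cdot(E\tilde\psi^*)$ shows that $\tilde\psi=\psi_\kappa(F)=u\psi$. Therefore
$$u(1+sY)=E\tilde\psi\in B,\qquad u^{-1}(1+sX)=\tilde\psi^*\in A.$$
Exchanging $\mu$ and $\kappa$ leaves $F$ unchanged and replaces $u$ by $u^{-1}$. So $u(1+sX)\in A$ as well, which proves \eqref{e:both}.

Write $u=1+su_1+s^2u_2+s^3u_3+\cdots$. Comparing coefficients of $s^2$ and $s^3$ in \eqref{e:both} gives
$$u_2+u_1X\in A,\qquad u_2+u_1Y\in B,\qquad u_3+u_2X\in A,\qquad u_3+u_2Y\in B.$$
The last two imply $u_2(Y-X)\in A+B$. So $\delta=u_2$ has the required properties, provided we can arrange that $Y-X=v$ and $u_1=y$.

The coefficient of $s$ in $E$ is $f=Y-\Pi_{\mu,\mu}(X+Y)$. Since $u=\tilde\psi/\psi$, equation \eqref{e:first} gives
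$$u_1=Df=-D\,\Pi_{\mu,\mu}(X+Y).$$
Adding an element $w\in\cN_0$ to both $X$ and $Y$ fixes $Y-X$ and changes $u_1$ by $-2D\Pi_{\mu,\mu}w$. It therefore suffices to prove that $D\Pi_{\mu,\mu}(\cN_0)$ is the whole image of $D$. As $D$ kills $\cN_0^\perp$, this follows if the pairing $\langle\Pi_{\mu,\mu}w,w'\rangle$ on $\cN_0$ is nondegenerate.

We have $w_t=a^\nu_{\bar c_t}$. By \eqref{e:gram}, the pairing $\langle a^\mu_i,w_t\rangle$ is $0$ for $i<c-\bar c_t$ and $1$ for $i=c-\bar c_t$. Now \eqref{e:tensor}, applied to $(\mu,\mu)$, shows that $\langle\Pi_{\mu,\mu}w_t,w_{t'}\rangle$ is $0$ for $t+t'<k$ and $1$ for $t+t'=k$. This matrix is invertible.
\end{proof}

\section{A converse construction}\label{s:converse}

We now show that (2) implies (1) in Theorem~\ref{t:main}, keeping the notation of Section~\ref{s:period}. Write $k=rd+d'$ with $1\le d'\le d$, so that $r\ge3$. Put
$$\bp_d=(a,b),\qquad \bp_{d'}=(a',b'),\qquad y=w_d .$$
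Then $(c,\ell)=r(a,b)+(a',b')$. In $R$ we have $y^r\ne0$ and $y^{r+1}=0$. By Lemma~\ref{l:structure}, the space $A$ is stable under multiplication by $y$.

\begin{definition}
For $I\subseteq\{1,\dots,r-1\}$, define a partition $\mu(I)$ by its function $h=h_{\mu(I)}$. Set $h(0)=0$. For $1\le j\le c-1$, write $j=ia+j'$ with $1\le j'\le a$, and set
$$h(j)=\begin{cases}\max(ib-1,0)&\text{if }j'<a',\\ ib&\text{if }j'=a'\text{ and }i\in I\cup\{0\},\\ ib-1&\text{if }j'=a'\text{ and }i\notin I\cup\{0\},\\ ib+b'-1&\text{if }j'>a'.\end{cases}$$
\end{definition}

The function $h$ is weakly increasing, and distinct sets $I$ give distinct partitions. We have $h_\nu(ia)=ib$ for $i\le r$, and $h_\nu(ia+a')=ib+b'$ for $i<r$. So for each $j$, either $h(j)=0$ or $h(j)<h_\nu(j)$. Since $\lambda/\nu$ has no empty row, $h_\nu(j)+h_\nu(c-j)\le\ell$. It follows that $\mu(I)\subseteq\nu$ and that $(\mu(I),\nu)$ is linked. Hence $(\mu(I),\mu(I))$ is linked too.

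\begin{proposition}\label{p:converse}
With $r-I=\{r-i:i\in I\}$, we have $g_{\lambda/\mu(I)}=g_{\lambda/\mu(r-I)}$.
\end{proposition}

Taking $I=\{1\}$, which differs from $r-I$ because $r\ge3$, completes the proof of Theorem~\ref{t:main}.

\begin{proof}
Put $f=m_{a',-1}=z^{a'-1}(1+z)$ and $f'=m_{a',0}=z^{a'}$. The vectors $a^{\mu(I)}_0,\dots,a^{\mu(I)}_{a'}$ are $1,z,\dots,z^{a'}$. By a change of basis of determinant $\pm1$, replace them with the vectors $m_{j,-1}$ for $1\le j<a'$, together with $f$ and $f'$. We obtain a basis of $\QQ\oplus A_{\mu(I)}$ in two parts. The first part is
$$y^im_{j,-1}\quad(0\le i\le r,\ 1\le j<a'),\qquad y^im_{j,b'-1}\quad(0\le i<r,\ a'<j\le a).$$
Its span $M$ is independent of $I$. By \eqref{e:values}, $M$ is stable under $y$. The second part consists of the $r+1$ vectors
\begin{equation}\label{e:slots}
y^if'\quad(i\in I\cup\{0\}),\qquad y^if\quad(0\le i<r,\ i\notin I).
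\end{equation}

The polynomial $1$ is not divisible by $1+z$, so it has a nonzero $f'$-coordinate in this basis. Thus $1\notin M$. Since $(\QQ\oplus A_{\mu(I)})\cap B=\QQ$, we conclude that $M\cap B=0$.

Work over $\OO=\QQ[[e_1,\dots,e_N]]$. By the last paragraph, the map $A\to\operatorname{Hom}(M,\OO)$ given by the pairing $\varphi(E\,\cdot\,\cdot)$ is surjective modulo $\mm$, hence surjective. Its kernel $K$ is a free summand of rank $r+1$, and is stable under $y$. The reduction of $K$ modulo $\mm$ contains $1$. Choose $\theta\in K$ reducing to $1$. Then $\theta,y\theta,\dots,y^r\theta$ is a basis of $K$.

Extend this to a basis of $A$, independently of $I$. The matrix in \eqref{e:det} becomes block triangular. Up to sign and a unit independent of $I$, the polynomial $g_{\lambda/\mu(I)}$ is the determinant $\Theta_I$ of the pairing between \eqref{e:slots} and this basis of $K$.

Define elements of $\OO[T]/(T^{r+1})$ by
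$$p=\sum_{j=0}^r\varphi(Ef\,y^{r-j}\theta)\,T^j,\qquad p'=\sum_{j=0}^r\varphi(Ef'y^{r-j}\theta)\,T^j .$$
Up to sign, $\Theta_I$ is the determinant of the coefficient vectors of $T^ip'$ for $i\in I\cup\{0\}$ and $T^ip$ for $0\le i<r$, $i\notin I$. We claim that $\Theta_I=\pm\Theta_{r-I}$ as polynomials in the coefficients of $p$ and $p'$.

To check this, treat those coefficients as indeterminates. Dividing $p$ and $p'$ by $p$ divides both determinants by $p(0)^{r+1}$, so we may assume $p=1$. Expanding along the rows $T^i$ leaves
$$\pm\det(p'_{j-i})_{i\in I\cup\{0\},\ j\in I\cup\{r\}},$$
where $p'_n$ is the coefficient of $T^n$ and is zero for $n<0$. Replacing $I$ by $r-I$ transposes this matrix and reverses the order of its rows and columns. This proves the claim.

Hence $g_{\lambda/\mu(I)}=\pm g_{\lambda/\mu(r-I)}$. Both polynomials have nonnegative coefficients, so the sign is positive.
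\end{proof}

\begin{example}
For $\lambda=(4,3,2,1)$, the components of $\lambda/\lambda^\vee$ are four single boxes. The construction gives $g_{\lambda/(2)}=g_{\lambda/(1,1)}$, a case of the identity of \cite{AAN}. For $\lambda=(8,8,6,6,4,4,2,2)$, the components are four $2\times2$ squares, and we obtain
$$g_{\lambda/(5,4,3,1,1)}=g_{\lambda/(5,3,3,2,1)}.$$
In contrast, suppose that $\lambda/\lambda^\vee$ is spanning and that $C_1$ is not a translate of any $C_i$ with $1<i<1+k/3$. Then Theorem~\ref{t:main} shows that the polynomials $g_{\lambda/\mu}$, for $\mu\subseteq\lambda^\vee$ with $\lambda/\mu$ connected, are pairwise distinct.
\end{example}

\begin{thebibliography}{BTvW}

\bibitem[AAN]{AAN} F.~Abney-McPeek, S.~An, and J.~Ng, \emph{The Stembridge equality for skew stable Grothendieck polynomials and skew dual stable Grothendieck polynomials}, arXiv:2102.04979.

\bibitem[AV]{AV} A.~Al Ahmadieh and C.~Vinzant, \emph{Determinantal representations and the image of the principal minor map}, arXiv:2205.05267.

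\bibitem[A+]{ACC} E.~Alwaise, S.~Chen, A.~Clifton, R.~Patrias, R.~Prasad, M.~Shinners, and A.~Zheng, \emph{Coincidences among skew dual stable Grothendieck polynomials}, arXiv:1609.06171.

\bibitem[AY]{AY} A.~Amanov and D.~Yeliussizov, \emph{Determinantal formulas for dual Grothendieck polynomials}, arXiv:2003.03907.

\bibitem[BTvW]{BTvW} L.~Billera, H.~Thomas, and S.~van Willigenburg, \emph{Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions}, Adv. Math. \textbf{204} (2006), 204--240.

\bibitem[B]{Buch} A.~S. Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem[CP]{CP} M.~Chan and N.~Pflueger, \emph{Combinatorial relations on skew Schur and skew stable Grothendieck polynomials}, arXiv:1909.12833.

\bibitem[FW]{FW} N.~J. Fine and H.~S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

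\bibitem[K]{Kim} J.~S. Kim, \emph{Jacobi--Trudi formula for refined dual stable Grothendieck polynomials}, arXiv:2003.00540.

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, \emph{Combinatorial Hopf algebras and $K$-homology of Grassmannians}, Int. Math. Res. Not. (2007), Art. ID rnm125.

\bibitem[LMS]{LMS} H.~Li, J.~Morse, and P.~Shields, \emph{Structure constants for $K$-theory of Grassmannians, revisited}, arXiv:1601.04509.

\bibitem[MvW]{MvW} P.~R.~W. McNamara and S.~van Willigenburg, \emph{Towards a combinatorial classification of skew Schur functions}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4437--4470.

\bibitem[RSvW]{RSvW} V.~Reiner, K.~M. Shaw, and S.~van Willigenburg, \emph{Coincidences among skew Schur functions}, Adv. Math. \textbf{216} (2007), 118--152.

\end{thebibliography}

\end{document}
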